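\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\s{\sigma}
\def\a{\alpha}
\def\e{\varepsilon}
\DeclareMathOperator{\Ham}{Hamming}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Capacity of RBMs]{The storage capacity of restricted Boltzmann machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how many random patterns a restricted Boltzmann machine with $N$ visible and $K$ hidden units can store when its weights are chosen optimally. For $K$ between a power of $\log N$ and $N^{1-o(1)}$ we prove that there is a sharp threshold at two patterns per hidden unit, whatever the hidden prior. Below it all the patterns can be made local minima of the energy, and are reconstructed without errors from random noise of any level less than $1/2$. Above it every choice of the weights loses a positive fraction of the bits. For binary hidden units the same threshold decides whether maximum likelihood reproduces the empirical distribution exactly. With more hidden than visible units the prior becomes decisive: the number of patterns that can be fitted exactly is $O(N)$ for Gaussian units and $O(K\log K)$ for binary units, but at least of order $NK$ for rectified linear units.
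\end{abstract}

\maketitle

\section{Introduction}

A restricted Boltzmann machine (RBM) \cite{smo} couples a visible layer $\s\in\{-1,1\}^N$ to a hidden layer $z\in\R^K$. Under the reference measure $\s$ is uniform and the hidden units are i.i.d.\ with some prior $\pi$. The RBM has density proportional to
\begin{equation}\label{eq:RBM}
\exp\Big((a,\s)+\sum_{k\in[K]}z_k\big(b_k+(w^{(k)},\s)\big)\Big)\,.
\end{equation}
The weights $W=(w^{(1)},\dots,w^{(K)})\in\R^{N\times K}$ and the biases $a,b$ are learned from data, in the hope that the data end up at the bottom of the valleys of the energy.

The mathematical study of these valleys has mostly concerned the case in which there is no learning: the data are random patterns, and each $w^{(k)}$ is one of them. A Gaussian prior then gives the Hopfield model \cite{hop}. For general priors Genovese \cite{gen} related the quality of retrieval to the tail of $\pi$, and presented this as a simplified version of the problem in which the weights are fitted to the data.

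Here we consider the problem with fitted weights. The patterns are still random, but the weights may depend on them in any way, so that the number $M$ of patterns is no longer tied to $K$. We ask how large $M$ can be. This is the analogue for RBMs of the question answered for the perceptron by Cover \cite{cover} and Gardner \cite{gardner}.

We solve it when the hidden layer is narrow. The capacity is $(2+o(1))K$ for every hidden prior. It is the same whether one asks only for local minima at distance $o(N)$ from the patterns or for exact reconstruction from very noisy inputs. For binary units it is also the threshold for a perfect fit by maximum likelihood. We then show that for wide hidden layers the number of patterns that can be fitted does depend on the tails of the prior, by a factor of nearly $N$.

\subsection{Setting}

We assume that $\pi$ is not a point mass and that $u(x):=\log\int e^{xz}\pi(dz)$ is finite on $\R$, so that $u$ is smooth and $u''>0$. The visible marginal of \eqref{eq:RBM} is proportional to $e^{-H(\s)}$, where
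\begin{equation}\label{eq:H}
H(\s):=-(a,\s)-\sum_{k\in[K]}u\big(b_k+(w^{(k)},\s)\big)\,.
\end{equation}
We also consider \eqref{eq:H} with $u(x)=|x|^p$, $p\geq1$. For $p>1$ these are the zero-temperature energies of \cite{gen}, and $p=1$ corresponds to bounded priors. A function $u$ of either kind is called \emph{admissible}.

The patterns $\xi^{(1)},\dots,\xi^{(M)}$ are independent and uniform in $\{-1,1\}^N$. For $J\subseteq[N]$ let $F_J\s$ be $\s$ with the signs in $J$ reversed. The set of strict local minima is
\[
\mathtt{LM}(H):=\{\s\,:\,H(F_{\{i\}}\s)>H(\s)\ \text{ for all }i\in[N]\}\,.
\]
A \emph{sweep} of the {\sc flip} algorithm visits the sites $1,\dots,N$ in order and flips each one if this strictly lowers the energy.

Let $\mathcal R^\pi_{N,K}$ be the closure of the set of visible marginals of \eqref{eq:RBM}, and let $\widehat P:=M^{-1}\sum_\mu\delta_{\xi^{(\mu)}}$ be the empirical measure. Maximum likelihood minimises the Kullback--Leibler divergence from $\widehat P$ to the model. Hence $\widehat P\in\mathcal R^\pi_{N,K}$ if and only if every maximising sequence of marginals converges to $\widehat P$.

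\subsection{Main results}

Set $\rho_N:=N\exp(-(\log\log N)^4)$. We call the hidden layer \emph{narrow} if
\begin{equation}\label{eq:narrow}
(\log N)^6\leq K\leq\rho_N\,.
\end{equation}
This includes $K=\lfloor N^\gamma\rfloor$ for all $\gamma\in(0,1)$. An event holds with high probability (w.h.p.) if the probability of its complement decays faster than any power of $N$. We write $S(r):=-r\log r-(1-r)\log(1-r)$.

The first theorem says that below two patterns per hidden unit every RBM can be made into an associative memory that commits no errors.

\begin{theorem}\label{TH1}
Let $u$ be admissible, $\a\in(0,2)$ and $r\in(0,\frac12)$. Assume \eqref{eq:narrow} and $M\leq\a K$. One can choose $(a,b,W)$, as a function of the patterns and of some auxiliary randomness, so that the following holds.
\begin{enumerate}[(i)]
\item W.h.p.\ $H(\s)>H(\xi^{(\mu)})$ for all $\mu\in[M]$ and all $\s$ with $1\leq\Ham(\s,\xi^{(\mu)})\leq\rho_N$.
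\item Fix $J\subset[N]$ with $|J|\leq rN$. W.h.p., uniformly in $J$, for all $\mu\in[M]$ one sweep of {\sc flip} started at $F_J\xi^{(\mu)}$ ends at $\xi^{(\mu)}$.
\end{enumerate}
\end{theorem}

By uniformity, the set $J$ in (ii) may be any random noise independent of the patterns and of the weights. Note that $r$ can stay close to $1/2$ as $\a$ approaches $2$.

Above two patterns per hidden unit even approximate storage is impossible. We prove this for all energies of the form
\begin{equation}\label{eq:HU}
H(\s)=-(a,\s)-U(W^T\s)\,,\qquad U:\R^K\to\R\ \text{ convex}\,.
\end{equation}
Besides \eqref{eq:H}, this covers dependent hidden units, and therefore every deep Boltzmann machine whose first hidden layer has $K$ units.

\begin{theorem}\label{TH2}
Let $\a>2$ and let $\delta\in(0,\frac12)$ satisfy $S(1/\a)+S(\delta)<\log2$. Assume $K\to\infty$, $K\log N=o(N)$ and $M\geq\a K$. There is $c=c(\a,\delta)>0$ such that for $N$ large, with probability at least $1-e^{-cMN}$, every energy of the form \eqref{eq:HU} satisfies
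\[
\frac1M\sum_{\mu\in[M]}\Ham\big(\mathtt{LM}(H),\xi^{(\mu)}\big)>\delta N\,.
\]
\end{theorem}

Theorem \ref{TH1} leaves room for spurious minima deeper than the patterns. For the standard RBM, in which $\pi$ is uniform on two points, one can remove them at no cost in capacity and prescribe the probability of each pattern.

\begin{theorem}\label{TH3}
Let the hidden units be binary, $\a\in(0,2)$, $(\log N)^6\leq K\leq2^{N/2}$ and $M\leq\a K$. Then w.h.p.\ every probability measure supported on the patterns belongs to $\mathcal R^\pi_{N,K}$.

If instead $\a>2$, $M=\lceil\a K\rceil$ and \eqref{eq:narrow} holds, then w.h.p.\ there is no prior $\pi$ with $\widehat P\in\mathcal R^\pi_{N,K}$.
\end{theorem}

The last theorem concerns wide hidden layers. We say that $\pi$ has \emph{asymmetric Gaussian tails} if
\begin{equation}\label{eq:asym}
u(x)=c_+x_+^2+c_-x_-^2+o(x^2)\quad\text{as }|x|\to\infty\,,\qquad c_+\neq c_-\,.
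\end{equation}
The main example is the rectified linear unit of \cite{tubiana}, $\pi(dz)\propto e^{-z^2/2}1_{\{z>0\}}dz$, for which $c_+=\frac12$ and $c_-=0$.

\begin{theorem}\label{TH4}
Let $\e\in(0,\frac14)$ and $K\geq2N$, with $K$ and $M$ at most polynomial in $N$. The following holds w.h.p.
\begin{enumerate}[(i)]
\item If $\pi$ is Gaussian and $M\geq(2+\e)N$, then $\widehat P\notin\mathcal R^\pi_{N,K}$.
\item If $\pi$ is binary and $M\geq(1+\e)K\log_2K$, then $\widehat P\notin\mathcal R^\pi_{N,K}$.
\item If $\pi$ satisfies \eqref{eq:asym} and $M\leq(\frac14-\e)N(K-N)$, then every probability measure supported on the patterns belongs to $\mathcal R^\pi_{N,K}$.
\end{enumerate}
\end{theorem}

Part (i) is an immediate consequence of \cite{cover} and is included for comparison. In (iii) the number of patterns, each of $N$ bits, has the order of the number of parameters. For instance, $2N$ rectified linear units fit distributions that require at least of order $N^2/\log N$ binary units.

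We do not determine the capacity for $K$ proportional to $N$, and for wide binary layers Theorems \ref{TH3} and \ref{TH4} leave a gap between $2K$ and $K\log_2K$. The weights in these two theorems tend to infinity, and we claim no basins of attraction for them. We also do not show that gradient ascent finds any of our weights.

\subsection{Related literature}

When the weights are the patterns, retrieval was studied for the Hopfield model in \cite{amit,newman,lou,tala} and for other priors in \cite{PRE,gen}. The free energy of the Hopfield model is the subject of the recent work \cite{ali}. In all these models there is one pattern per hidden unit by construction. The same is true of the projection rule \cite{kanter} and of the two-layer dense associative memories of Krotov and Hopfield \cite{KH}, who point out the resulting bound $M\leq K$. Bipartite networks can have exponentially many attractors \cite{fiete,kafraj}, and in \cite{kafraj} the hidden layer is much smaller than the visible one. Those attractors are structured, however, and Theorem \ref{TH2} shows that with a narrow hidden layer at most $(2+o(1))K$ attractors can be prescribed at random. Rank-constrained linear memories for input-output pairs are studied in \cite{GGM}.

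The number $2$ is of course the one of \cite{cover,gardner}: given the hidden states, each visible unit is a perceptron with $K$ inputs. This observation proves neither direction. For Theorem \ref{TH1}, the matrix that decodes the hidden states into the patterns must also, transposed, encode the patterns into those same hidden states. We obtain this from a Gaussian average over the solution cone of the perceptron, see \eqref{eq:v}, and we remove the remaining errors with an outer code, in the spirit of concatenation \cite{forney}. For Theorem \ref{TH2}, the hidden states are real vectors that depend on all the data. Counting such configurations by real algebraic geometry goes back to \cite{AFR}. Applied to all the variables that method loses a constant factor, so we eliminate the weights first. Hyperplane arrangements were used to describe the modes of binary RBMs in \cite{MM}.

As for exact fitting, Le Roux and Bengio \cite{LRB} showed that $M+1$ binary units suffice for a support of size $M$. The refinement in \cite{MA} gives $M-1$ for random supports. We know of no earlier bound for sparse random supports that is asymptotically below one unit per point. The proof of Theorem \ref{TH3} uses the universal approximation theorem of Mont\'ufar and Rauh \cite{MR} on about $\log_2M$ coordinates. It also borrows from \cite{MR,MAG} the use of saturated hidden units and of stars in the hypercube. Rectified linear units were introduced in RBMs for their empirical performance \cite{NH}, and the interactions produced by different hidden units are compared in \cite{bulso}. The thin slabs in the proof of Theorem \ref{TH4}(iii) are those of Baum \cite{baum}, see also \cite{BELM}. The additional difficulty in an RBM is that all the hidden units enter \eqref{eq:H} with the same sign.

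\subsection{Notations}

We write $[n]=\{1,\dots,n\}$, $x_\pm=\max(\pm x,0)$ and $(\cdot,\cdot)$ for the Euclidean inner product. The Hamming distance from the empty set is $+\infty$. The transposed patterns $\tilde\xi^{(i)}\in\{-1,1\}^M$ are given by $\tilde\xi^{(i)}_\mu:=\xi^{(\mu)}_i$. Given vectors $h^1,\dots,h^d$, a label $s\in\{-1,1\}^d$ is \emph{separable} if the cone
\[
\mathcal C_s:=\{x\,:\,s_l(x,h^l)>0\ \text{ for all }l\in[d]\}
\]
is not empty. A \emph{threshold function} on a hypercube is $1_{\{\ell>0\}}$, where $\ell$ is affine and has no zero on the hypercube. Throughout, $N$ is sufficiently large in terms of the fixed parameters.

\section{A code for the hidden layer}\label{sect:code}

First we reduce all admissible energies to two. Fix $\theta\in(0,\frac12)$ and set
\begin{equation}\label{eq:Psi}
\Psi(x):=(x-\theta)_+\quad\text{if }u(x)=|x|\,,\qquad\Psi(x):=x^2/2\quad\text{for any other admissible }u\,.
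\end{equation}

\begin{lemma}\label{lemma:red}
Let $G(\s)=\sum_{k\in[K]}c_k\Psi((v^{(k)},\s))$ with $c_k\geq0$. There are $(a,b,W)$ such that $G(\s)>G(\s')$ implies $H(\s)<H(\s')$, for all $\s,\s'\in\{-1,1\}^N$.
\end{lemma}

\begin{proof}
If $u(x)=|x|$ we can have $H=-G$, since $cx_+=|cx/2|+cx/2$, up to an irrelevant additive constant. Otherwise $u$ is smooth near $1$ and $u''(1)>0$. Take $b_k=1$, $w^{(k)}=t\sqrt{c_k}\,v^{(k)}$ and $a=-u'(1)\sum_kw^{(k)}$. Then $-H=Ku(1)+t^2u''(1)G+o(t^2)$ as $t\to0$, and the hypercube is finite.
\end{proof}

\begin{remark}
For a general prior this reduction uses small weights, which is immaterial for local minima and for {\sc flip}. For Gaussian and for binary units the energy barriers can also be made arbitrarily high. In the first case $u$ is quadratic, and in the second one uses $\beta^{-1}\log\cosh(\beta x)\to|x|$.
\end{remark}

The patterns will be stored in blocks of $m$, each block with its own $m'$ hidden units. The next proposition describes one block. The word $g^{(\mu)}$ is the hidden state representing the $\mu$-th pattern, and $V(s)$ is the vector of weights of a visible site at which the $m$ patterns take the values $s$. Then \eqref{eq:enc} says that the weights encode correctly, and \eqref{eq:dec} that they decode correctly.

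\begin{proposition}\label{prop:block}
Let $\e\in(0,\frac1{10})$. There are $L$ with $(\log N)^5\leq L\leq\exp(C_\e(\log\log N)^3)$, integers $m\leq(\log N)^5$ and $m'\leq(\frac12+4\e)m$, words $g^{(1)},\dots,g^{(m)}\in\{0,1\}^{m'}$, numbers $\eta_1,\dots,\eta_{m'}\in(0,1]$ and an odd map $V:\{-1,1\}^m\to[-L,L]^{m'}$ with the following properties. For $s$ uniform in $\{-1,1\}^m$,
\begin{equation}\label{eq:enc}
\E[s_\mu V(s)]=g^{(\mu)}\qquad\text{for all }\mu\in[m]\,,
\end{equation}
and w.h.p.
\begin{equation}\label{eq:dec}
s_\mu\sum_{k\in[m']}\eta_kV_k(s)g^{(\mu)}_k\geq\frac1L\qquad\text{for all }\mu\in[m]\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $d:=\lceil12\e^{-2}\log\log N\rceil$, $L:=2e^{d^3}$, and let $q$ be a prime in $[(\log N)^2,2(\log N)^2]$. Lemma \ref{lemma:cover} gives words $h^1,\dots,h^d\in\{0,1\}^{d'}$, with $d'\leq(\frac12+3\e)d$, each containing $\omega\geq1$ ones. The set $\mathcal U\subset\{-1,1\}^d$ of their non-separable labels has probability at most $(\log N)^{-3}$.

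\emph{Step 1: the inner rule.} Let $\gamma$ be a standard Gaussian vector in $\R^{d'}$. For $s\in\{-1,1\}^d$ set
\begin{equation}\label{eq:v}
v(s):=2^d\sqrt{\pi\omega/2}\;\E\big[\gamma\,1_{\{\gamma\in\mathcal C_s\}}\big]\,.
\end{equation}
The map $v$ is odd, it vanishes on $\mathcal U$, and $\|v\|_\infty\leq2^d\sqrt d$. The cones $\mathcal C_s$ partition $\R^{d'}$ up to a null set. Thus for $s$ uniform
\begin{equation}\label{eq:stein}
\E[s_l\,v(s)]=\sqrt{\pi\omega/2}\;\E\big[\gamma\sign(\gamma,h^l)\big]=h^l\,.
\end{equation}
We claim that
\begin{equation}\label{eq:margin}
s_l(v(s),h^l)\geq e^{-d^3}\qquad\text{for all }s\notin\mathcal U,\ l\in[d]\,.
\end{equation}
The polyhedron $\{x:s_l(x,h^l)\geq1\ \forall l\}$ is not empty. By Cramer's rule applied to one of its minimal faces, it contains a point $x^*$ with $\|x^*\|_\infty\leq d'!$. Consider the cube of side $1/(d'\cdot d'!)$ centred at $x^*/d'!$. On this cube $s_l(x,h^l)\geq1/(2\cdot d'!)$ for all $l$. It lies in $[-2,2]^{d'}$, where the Gaussian density is at least $e^{-3d'}$. Since $s_l(\gamma,h^l)>0$ on all of $\mathcal C_s$, the left side of \eqref{eq:margin} is at least $(2\cdot d'!)^{-1}e^{-3d'}(d'\cdot d'!)^{-d'}\geq e^{-d^3}$.

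\emph{Step 2: the exceptional labels.} Take $j$ with $d\leq2^j<2d$ and distinct $y_1,\dots,y_d\in\mathbb F_2^j$. The vectors $\pm((-1)^{(x,y_l)})_{l\in[d]}$, $x\in\mathbb F_2^j$, form a subgroup of $\{-1,1\}^d$ of order at most $4d$. On each of its cosets, distinct coordinates are orthogonal. Let $\mathcal B$ be the union of this subgroup and of its cosets meeting $\mathcal U$, and let $\beta:=\P(s\in\mathcal B)$. Then
\[
2^{-d}\leq\beta\leq4d\big((\log N)^{-3}+2^{-d}\big)\leq1/q\,.
\]
The map $e(s):=s\,1_{\{s\in\mathcal B\}}$ is odd and satisfies
\begin{equation}\label{eq:orth}
\E[s_{l'}\,e_l(s)]=\beta\,1_{\{l=l'\}}\,.
\end{equation}

\emph{Step 3: the outer rule.} Fix $D:=\lfloor\e q\rfloor$ directions in the plane $\mathbb F_q^2$ and let $\mathcal L$ be the set of the $Dq$ lines with these directions. We index the $m:=q^2d$ patterns of a block by $\mu=(c,l)\in\mathbb F_q^2\times[d]$. Accordingly we now write $s\in\{-1,1\}^m$ as $(s^c)_{c\in\mathbb F_q^2}$, with $s^c\in\{-1,1\}^d$. There are inner hidden units $(c',k)\in\mathbb F_q^2\times[d']$ and outer hidden units $(\Lambda,l')\in\mathcal L\times[d]$, so that $m'=q^2d'+Dqd\leq(\frac12+4\e)m$. We define
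\begin{align*}
V_{c',k}(s)&:=v_k(s^{c'})\,, & g^{(c,l)}_{c',k}&:=1_{\{c=c'\}}h^l_k\,, & \eta_{c',k}&:=1\,,\\
V_{\Lambda,l'}(s)&:=\beta^{-1}\sum_{c'\in\Lambda}e_{l'}(s^{c'})\,, & g^{(c,l)}_{\Lambda,l'}&:=1_{\{c\in\Lambda,\,l=l'\}}\,, & \eta_{\Lambda,l'}&:=\beta e^{-d^3}/D\,.
\end{align*}
Then $V$ is odd and $\|V\|_\infty\leq2^dq\leq L$. As the $s^c$ are independent, \eqref{eq:enc} follows from \eqref{eq:stein} and \eqref{eq:orth}.

\emph{Step 4: decoding.} For $\mu=(c,l)$ the left side of \eqref{eq:dec} equals
\begin{equation}\label{eq:two}
s^c_l(v(s^c),h^l)+e^{-d^3}\Big(1_{\{s^c\in\mathcal B\}}+\frac{s^c_lZ}D\Big)\,,
\end{equation}
where $Z$ is the sum of $e_l(s^{c'})$ over the $D(q-1)$ points $c'\neq c$ lying on a line of $\mathcal L$ through $c$. The summands are independent, centred and bounded by $1$, and their total variance is at most $Dq\beta\leq D$. Bernstein's inequality gives $\P(|Z|>D/2)\leq2e^{-D/10}$. Hence w.h.p.\ $|Z|\leq D/2$ for all $\mu$.

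The first term of \eqref{eq:two} is never negative, and it is at least $e^{-d^3}$ if $s^c\notin\mathcal B$, by \eqref{eq:margin}. So whether or not $s^c\in\mathcal B$, the expression \eqref{eq:two} is at least $e^{-d^3}/2=1/L$.
\end{proof}

\section{Retrieval for $\a<2$}\label{sect:retrieval}

Here we prove Theorem \ref{TH1}. Take $\theta:=\frac12-r$ in \eqref{eq:Psi}, and apply Proposition \ref{prop:block} with $\e$ so small that $(\frac12+5\e)\a<1$. Note that
\begin{equation}\label{eq:small}
L^C\rho_N/N\to0\qquad\text{for every fixed }C\,.
\end{equation}
After adding fewer than $m$ independent random patterns, we split the patterns into blocks $B$ of size $m$. Let $B(\mu)$ be the block containing $\mu$, and write $g^{(\mu)}$ for the word attached to its position in the block. We set
\begin{equation}\label{eq:G}
G(\s):=N\sum_B\sum_{k\in[m']}\eta_k\Psi\big(y_{B,k}(\s)\big)\,,\qquad y_{B,k}(\s):=\frac1N\sum_{j\in[N]}V_k(\tilde\xi^{(j)}_B)\s_j\,.
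\end{equation}
There are at most $(\frac12+4\e)(\a K+m)\leq K$ terms in $G$. By Lemma \ref{lemma:red} it suffices to prove the appropriate strict inequalities for $G$. Let $f_i(\s)$ be half the difference between the values of $G$ at $\s_i=1$ and at $\s_i=-1$, the other entries of $\s$ being fixed.

\begin{lemma}\label{lemma:field}
Fix $\mu$, $i\in[N]$ and $J\subset[N]$ with $|J|\leq rN$, and let $\s=F_J\xi^{(\mu)}$. W.h.p., uniformly in $\mu,i,J$,
\[
\xi^{(\mu)}_if_i(\s)\geq\frac\theta{2L}\qquad\text{and}\qquad|y_{B,k}(\s)-\theta|\geq\frac\theta2\quad\text{for all }B,k\,.
\]
\end{lemma}

\begin{proof}
Let $y'_{B,k}$ be $y_{B,k}(\s)$ without the term $j=i$. The number $\tau:=N^{-1}\sum_{j\neq i}\s_j\xi^{(\mu)}_j$ is deterministic and at least $2\theta-1/N$. By \eqref{eq:enc} and the independence of the blocks,
\[
\E[y'_{B,k}]=\tau\,g^{(\mu)}_k1_{\{B=B(\mu)\}}\,.
\]
The summands of $y'_{B,k}$ are independent and bounded by $L/N$. By Hoeffding's inequality, w.h.p.
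\begin{equation}\label{eq:conc}
|y'_{B,k}-\E[y'_{B,k}]|\leq L\log N/\sqrt N\qquad\text{for all }B,k\,.
\end{equation}
This gives the second assertion. We now condition on $(\tilde\xi^{(j)})_{j\neq i}$ satisfying \eqref{eq:conc}. We have $f_i(\s)=\sum_BT_B$, where
\[
T_B:=\sum_{k\in[m']}\eta_kV_k(\tilde\xi^{(i)}_B)\,\psi_{B,k}\,,\qquad\psi_{B,k}:=\frac12\int_{-1}^1\Psi'\Big(y'_{B,k}+\frac tNV_k(\tilde\xi^{(i)}_B)\Big)dt\,.
\]
The argument of $\Psi'$ is within $\Delta:=2L^2/\sqrt N$ of $\E[y'_{B,k}]\in\{0,\tau\}$. For both choices in \eqref{eq:Psi}, $\Psi'$ is $1$-Lipschitz within distance $\theta/2$ of $0$ and of $\tau$. Moreover $\Psi'(0)=0$ and $\Psi'(\tau)\geq\theta$. Since $g^{(\mu)}$ is a binary word,
\[
\big|\psi_{B,k}-\Psi'(\tau)\,g^{(\mu)}_k1_{\{B=B(\mu)\}}\big|\leq\Delta\,.
\]
Using \eqref{eq:dec} and $m'\leq L$, we get w.h.p.\ $\xi^{(\mu)}_iT_{B(\mu)}\geq\theta/L-L^2\Delta$.

For $B\neq B(\mu)$ we have $|T_B|\leq L^2\Delta$. Each $T_B$ is an odd function of $\tilde\xi^{(i)}_B$, because $V$ is odd and $\psi_{B,k}$ is even in $V_k$. So these variables, at most $K$ in number, are conditionally independent and symmetric. By Hoeffding's inequality their sum is w.h.p.\ at most $L^2\Delta\sqrt K\log N$ in absolute value. Altogether
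\[
\xi^{(\mu)}_if_i(\s)\geq\frac\theta L-4L^5\sqrt{K/N}\,,
\]
and we conclude by \eqref{eq:narrow} and \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}]
\emph{Step 1: the sweep.} Let $J_i:=J\cap\{i,\dots,N\}$. By Lemma \ref{lemma:field} and a union bound, w.h.p.\ $\xi^{(\mu)}_if_i(F_{J_i}\xi^{(\mu)})>0$ for all $i,\mu$. Thus the visit to site $i$ takes $F_{J_i}\xi^{(\mu)}$ to $F_{J_{i+1}}\xi^{(\mu)}$. This proves (ii).

\emph{Step 2: expansion around a pattern.} We work on the event of Lemma \ref{lemma:field} for the empty set and all $\mu,i$. If $|y-\theta|\geq\theta/2$, then for both choices of $\Psi$ and all $x$
\[
\Psi(x)\leq\Psi(y)+\Psi'(y)(x-y)+\tfrac2\theta(x-y)^2\,.
\]
As a function on $\R^N$, $G$ is convex and differentiable at $\xi^{(\mu)}$. Hence $\xi^{(\mu)}_i\partial_iG(\xi^{(\mu)})\geq\xi^{(\mu)}_if_i(\xi^{(\mu)})\geq\theta/(2L)$. It follows that for every $I\subseteq[N]$
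\begin{equation}\label{eq:barrier}
G(\xi^{(\mu)})-G(F_I\xi^{(\mu)})\geq\frac{\theta|I|}L-\frac8{\theta N}\sum_B\|Y_B\|_2^2\,,\qquad Y_B:=\sum_{i\in I}\xi^{(\mu)}_iV(\tilde\xi^{(i)}_B)\,.
\end{equation}

\emph{Step 3: the quadratic term.} Fix $\mu$ and $I\neq\emptyset$. Clearly $\|Y_{B(\mu)}\|_2^2\leq L^3|I|^2$. Given $\xi^{(\mu)}$, the other $Y_B$ are independent, and each of their coordinates is a sum of $|I|$ independent symmetric variables bounded by $L$. Thus $\E\exp(Y_{B,k}^2/(4L^2|I|))\leq\sqrt2$. By Jensen's inequality and $m'\leq L$, also $\E\exp(\|Y_B\|_2^2/(4L^3|I|))\leq\sqrt2$. Markov's inequality yields
\[
\P\Big(\sum_{B\neq B(\mu)}\|Y_B\|_2^2\geq4L^3|I|\big(K+|I|(\log N)^2\big)\Big)\leq e^{-|I|(\log N)^2}\,.
\]
We take a union bound over $\mu$ and $I$. W.h.p.\ $\sum_B\|Y_B\|_2^2\leq10L^5\rho_N|I|$ whenever $1\leq|I|\leq\rho_N$. By \eqref{eq:small} the right side of \eqref{eq:barrier} is then positive, which proves (i).
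\end{proof}

\section{Absence of retrieval for $\a>2$}\label{sect:absence}

Theorem \ref{TH2} follows from a count of the sign patterns of matrices of low rank. We use Warren's theorem \cite{warren}: $p\geq v$ real polynomials of degree at most $D$ in $v$ variables take at most $(4eDp/v)^v$ sign patterns in $\{-1,1\}^p$.

\begin{lemma}\label{lemma:count}
Let $R\leq\min(M/2,N)$. Let $\Sigma$ be the set of matrices $s\in\{-1,1\}^{M\times N}$ for which there are $h^1,\dots,h^M,x_1,\dots,x_N\in\R^R$ with $s_{\mu i}(h^\mu,x_i)>0$ for all $\mu,i$. Then
\[
|\Sigma|\leq e^{MN\,S(R/M)}(8eN)^{RM}\,.
\]
\end{lemma}

\begin{proof}
For $A\subset[M]$ with $|A|\leq R$, let $\Gamma_A$ be the Gram matrix of $(h^\mu)_{\mu\in A}$. Let $\lambda^A$ be the adjugate of $\Gamma_A$ applied to the vector of all ones. With $\det\Gamma_\emptyset=1$, define
\[
P_{A,\nu}:=\lambda^A_\nu\quad(\nu\in A)\,,\qquad P_{A,\nu}:=\sum_{\mu\in A}\lambda^A_\mu(h^\mu,h^\nu)-\det\Gamma_A\quad(\nu\notin A)\,.
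\]
These are polynomials of degree at most $2R$ in the $RM$ coordinates of $h$. None is identically zero, as one sees by taking $(h^\mu)_{\mu\in A}$ orthonormal and the other vectors null.

Let $s\in\Sigma$. After scaling up the $x_i$ we have $s_{\mu i}((h^\mu,x_i)-1)>0$ for all $\mu,i$. After a small perturbation of $h$ we may also assume that no $P_{A,\nu}$ vanishes at $h$. Fix $i$ and let $x^*$ be the point closest to the origin in the non-empty polyhedron
\[
\{x\in\R^R\,:\,s_{\mu i}((h^\mu,x)-1)\geq0\ \text{ for all }\mu\}\,.
\]
By the Karush--Kuhn--Tucker conditions and Carath\'eodory's theorem for cones, $x^*=\sum_{\mu\in A_i}c_\mu s_{\mu i}h^\mu$ for some set $A_i$. Here $c_\mu>0$ and $(h^\mu,x^*)=1$ for $\mu\in A_i$, and the vectors $(h^\mu)_{\mu\in A_i}$ are linearly independent. In particular $|A_i|\leq R$ and $\det\Gamma_{A_i}>0$. Solving for the coefficients, we find
\[
\frac{P_{A_i,\nu}(h)}{\det\Gamma_{A_i}}=\begin{cases}c_\nu s_{\nu i}&\nu\in A_i\,,\\(h^\nu,x^*)-1&\nu\notin A_i\,.\end{cases}
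\]
The left side is not zero, so in both cases $s_{\nu i}=\sign P_{A_i,\nu}(h)$.

There are at most $e^{M\,S(R/M)}$ choices for each $A_i$. Given $A_1,\dots,A_N$, the matrix $s$ is a sign pattern of $MN$ fixed polynomials of degree at most $2R$ in $RM$ variables. By Warren's theorem there are at most $(8eN)^{RM}$ of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH2}]
Let $\s\in\mathtt{LM}(H)$ and let $\chi$ be a subgradient of $U$ at $W^T\s$. By convexity
\[
0<H(F_{\{i\}}\s)-H(\s)\leq2\s_i\big(a_i+(W\chi)_i\big)\qquad\text{for all }i\,.
\]
The last bracket is the inner product of $(1,\chi)$ with the $i$-th row of $(a,W)$. Therefore any $M$ strict local minima of $H$, possibly repeated, are the rows of a matrix in $\Sigma$, with $R=K+1$.

If the assertion fails for some $H$, the matrix of the patterns is thus within Hamming distance $\delta MN$ of $\Sigma$. By Lemma \ref{lemma:count} this has probability at most
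\[
\exp\Big(MN\Big[S\Big(\frac{K+1}M\Big)+S(\delta)-\log2+\frac{(K+1)\log(8eN)}N\Big]\Big)\,.
\]
The square bracket is at most $S(1/\a)+S(\delta)-\log2+o(1)$.
\end{proof}

\section{Exact fit with binary hidden units}\label{sect:fit}

In this section the hidden units are binary and we drop $\pi$ from the notation. Up to a reparametrisation we may take $u(x)=\log(1+e^x)$. We split $\s=(x,y)$ into an \emph{address} $x\in\{-1,1\}^n$ and a \emph{content} $y=(\s_i)_{i>n}$. Mont\'ufar and Rauh \cite{MR} proved that $\mathcal R_{n,K_n}$ contains all probability measures on $\{-1,1\}^n$, where
\[
K_n:=\big\lceil2^{n+1}(1+\log n)/(n+1)\big\rceil\,.
\]
We will choose $n$ so that the address identifies almost every pattern and yet $K_n=o(M)$. Every function of the address is then available at negligible cost, and this unties the weights.

\begin{lemma}\label{lemma:closure}
\begin{enumerate}[(a)]
\item Let $\phi=(\phi_1,\dots,\phi_R)$ be threshold functions and $p$ a probability measure on $\{-1,1\}^n$. Let $v_i\in\R^R$ for $n<i\leq N$. Then $\mathcal R_{N,K_n+R}$ contains
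\[
p(x)\prod_{i>n}\frac{e^{y_i(v_i,\phi(x))}}{2\cosh(v_i,\phi(x))}\,.
\]
\item If $P\in\mathcal R_{N,K}$, $\xi\in\{-1,1\}^N$ and $t\in[0,1]$, then $(1-t)P+t\delta_\xi\in\mathcal R_{N,K+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $p>0$. Write $\phi_k=1_{\{\ell_k>0\}}$. As $\Lambda\to\infty$,
\[
\sum_{k\in[R]}u\Big(\Lambda\ell_k(x)+\sum_{i>n}v_{ik}y_i\Big)=\Lambda\sum_{k\in[R]}\ell_k(x)_++\sum_{i>n}y_i(v_i,\phi(x))+o(1)\,.
\]
By \cite{MR}, for each $\Lambda$ there is an RBM on the address, with $K_n$ hidden units, whose log-density is up to a constant within $1/\Lambda$ of
\[
\log p(x)-\sum_{i>n}\log\big(2\cosh(v_i,\phi(x))\big)-\Lambda\sum_{k\in[R]}\ell_k(x)_+\,.
\]
Put the two sets of hidden units together and let $\Lambda\to\infty$.

(b) This is the argument of \cite{LRB}. We may assume that $P$ is the marginal of an RBM and that $t\in(0,1)$. One more unit multiplies $P(\s)$ by $1+ce^{\Lambda((\xi,\s)-N)}$, with $c>0$ arbitrary. This factor tends to $1+c1_{\{\s=\xi\}}$.
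\end{proof}

\begin{proof}[Proof of Theorem \ref{TH3}]
We begin with the second assertion. W.h.p.\ the patterns are at mutual distance at least $2$. Any RBM close enough to $\widehat P$ then has all the patterns as strict local minima, and this is excluded by Theorem \ref{TH2}.

For the first assertion we may add patterns and assume $M=\lfloor\a K\rfloor$ with $\a\in(1,2)$. Fix $\e\in(0,\frac1{10})$ with $(\frac12+5\e)\a<1$. Let $n$ be the least positive integer with $2^n\geq M\sqrt n$, and let $d:=\lceil n^{1/4}\rceil$. Then $2^n\leq2M\sqrt n$, so that $n<N$ and $K_n=o(M)$. We denote by $x^\mu$ the address of $\xi^{(\mu)}$.

\emph{Step 1: grouping the addresses.} Discard every pattern whose address is that of an earlier one. The number of these is dominated by a binomial variable with parameters $M$ and $n^{-1/2}$. So it is w.h.p.\ at most $2M/\sqrt n$.

Let $j$ be the largest integer with $2^j-1\leq n$. The Hamming code on the first $2^j-1$ coordinates partitions $\{-1,1\}^n$ into $2^{n-j}\leq2^{n+1}/n$ \emph{stars}, each made of a centre and some of its neighbours. Discard the patterns whose address is a centre. In each star split the remaining patterns into groups of exactly $d$, and discard those left over. This costs at most $d$ patterns per star. In total we have discarded $O(Mn^{-1/4})$ patterns, and we call the others \emph{regular}. From now on we condition on the addresses. The contents remain independent and uniform.

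\emph{Step 2: the threshold functions.} The indicator of a centre together with its neighbours in the directions $A\subseteq[n]$ is a threshold function. Indeed, if $\zeta_l\in\{0,1\}$ indicates that $x$ differs from the centre at $l$, one can take
\[
\ell(x)=1-\tfrac23\sum_{l\in A}\zeta_l-2\sum_{l\notin A}\zeta_l\,.
\]
Let $h^1,\dots,h^d\in\{0,1\}^{d'}$ be the words of Lemma \ref{lemma:cover}. For each group we therefore have $d'$ \emph{inner} threshold functions, which take the values $h^l$ at the address of its $l$-th member and vanish at all regular addresses outside the group.

We add the $\lceil\e M\rceil$ \emph{outer} threshold functions of Lemma \ref{lemma:iso}. Their linear combinations take arbitrary values on any set of at most $t:=\lfloor\e M/(6n^3)\rfloor$ addresses. Let $\phi$ be the list of all these functions. Its length is $R\leq(\frac12+4\e)M+1$.

\emph{Step 3: the contents.} Fix $i>n$. Call a group \emph{bad} if the $i$-th bits of its members form a non-separable label. There are at most $M/d$ groups, and they are bad independently, with probability at most $e^{-\e^2d/4}$. The probability that at least $k:=\lceil t/d\rceil$ of them are bad is at most
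\[
\Big(\frac{eM}t\,e^{-\e^2d/4}\Big)^k\leq e^{-k}\leq e^{-(\log N)^3}\,,
\]
because $M/t=O(n^3)$ and $k\geq\sqrt M$. So w.h.p., for every $i>n$, the bad groups contain at most $t$ patterns.

Choose a combination of the outer functions equal to $\xi^{(\mu)}_i$ at $x^\mu$ for all $\mu$ in the bad groups. For each other group, add a large multiple of a combination of its inner functions having the right signs on that group. This does not change the values at the other regular addresses. We obtain $v_i\in\R^R$ with
\[
\xi^{(\mu)}_i(v_i,\phi(x^\mu))>0\qquad\text{for all regular }\mu\,.
\]

\emph{Step 4: conclusion.} Apply Lemma \ref{lemma:closure}(a) with $p$ supported on the regular addresses and with $\beta v_i$ in place of $v_i$, and let $\beta\to\infty$. Every measure on the regular patterns then belongs to $\mathcal R_{N,K_n+R}$. By Lemma \ref{lemma:closure}(b), each discarded pattern can be restored, with any mass, at the cost of one unit. The total number of units is $(\frac12+4\e+o(1))M\leq K$.
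\end{proof}

\section{Wide hidden layers}\label{sect:wide}

\begin{proof}[Proof of Theorem \ref{TH4}(i)]
As above, w.h.p.\ $\widehat P\in\mathcal R^\pi_{N,K}$ implies that all the patterns are strict local minima of some $H$. Here $H$ is a quadratic polynomial. So $\tilde\xi^{(1)}$ is a separable label for the vectors $(1,\xi^{(\mu)}_2,\dots,\xi^{(\mu)}_N)\in\R^N$, of which it is independent. By \cite{cover}, $M$ vectors in $\R^N$ have at most $2\sum_{j<N}\binom{M-1}j$ separable labels. This is an exponentially small fraction of $2^M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH4}(ii)]
We bound the Shtarkov sum \cite{shtarkov} by the method of types. Take $z\in\{-1,1\}^K$, and let $Q$ denote the joint law \eqref{eq:RBM} and $P$ its visible marginal. The product $\prod_{\mu\in[M]}Q(\s^\mu,z^\mu)$ depends on the sample only through the sums $\sum_\mu\s^\mu_i$, $\sum_\mu z^\mu_k$ and $\sum_\mu\s^\mu_iz^\mu_k$. Each of them takes at most $M+1$ values. If exactly $T$ samples share the same sums, then each has probability at most $1/T$, whatever the parameters. Hence
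\[
\sum_{(\s^\mu)}\sup_{a,b,W}\prod_\mu P(\s^\mu)\leq\sum_{(\s^\mu,z^\mu)}\sup_{a,b,W}\prod_\mu Q(\s^\mu,z^\mu)\leq(M+1)^{(N+1)(K+1)}\,.
\]
If $\widehat P\in\mathcal R^\pi_{N,K}$, then $\sup\prod_\mu P(\xi^{(\mu)})\geq M^{-M}$. By Markov's inequality this has probability at most
\[
M^M2^{-MN}(M+1)^{(N+1)(K+1)}\,.
\]
Now $\log M=o(N)$ and $K\log_2(M+1)/M\leq(1+o(1))/(1+\e)$, so the probability is at most $2^{-\e MN/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH4}(iii)]
Replacing $z$ by $-z$ if necessary, we assume $c_+>c_-$. Note that $c_-\geq0$, by the convexity of $u$. Let $u_\infty(x):=c_+x_+^2+c_-x_-^2$.

\emph{Step 1: slabs through the patterns.} Split the patterns into groups of size at most $n:=\lfloor N-10N/\log N\rfloor$. We need $\lceil M/n\rceil\leq(K-N)/4$ groups. Odlyzko \cite{odlyzko} proved that $p\leq n$ independent uniform vectors of $\{-1,1\}^N$ span a point of the hypercube other than themselves and their opposites with probability $4\binom p3(3/4)^N+O((7/10)^N)$, uniformly in $p$. They are linearly dependent with probability at most $2^{n-N}$, since a subspace of dimension $j$ contains at most $2^j$ points of the hypercube.

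Thus w.h.p.\ the patterns are distinct, each group $A$ is linearly independent, and its affine hull meets the hypercube only in $A$. A generic affine function $\ell_A$ vanishing on $A$ then has no other zero on the hypercube.

For $t\in\mathcal Q:=[\frac14,\frac34]^M$ let $\lambda_{A,t}$ be a linear form, depending linearly on $t$, with $\lambda_{A,t}(\xi^{(\mu)})=t_\mu$ for the patterns in $A$. Set $\ell_{A,t}:=\Lambda\ell_A+\lambda_{A,t}$, with $\Lambda$ so large that $|\ell_{A,t}|>3$ on the rest of the hypercube for all $A$ and all $t\in\mathcal Q$. The spline
\[
\varphi(x):=x_+^2-3(x-1)_+^2+3(x-2)_+^2-(x-3)_+^2
\]
vanishes outside $[0,3]$ and equals $x^2$ on $[0,1]$. Therefore $G_t:=\sum_A\varphi(\ell_{A,t})$ equals $t_\mu^2$ at $\xi^{(\mu)}$, and vanishes at every point of the hypercube that is not a pattern.

\emph{Step 2: removing the negative signs.} We have
\[
u_\infty(x)=c_-x^2+(c_+-c_-)x_+^2\,,\qquad u_\infty(-x)=c_+x^2-(c_+-c_-)x_+^2\,.
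\]
So any real multiple of $x_+^2$, of either sign, has the form $u_\infty(\lambda x)+\lambda'x^2$. Hence $G_t$ is a sum of at most $K-N$ terms $u_\infty(\text{affine})$ and of one polynomial of degree at most two.

Let $X_t$ be the symmetric matrix of the quadratic part of this polynomial. Choose $\kappa$ so that $X_t+\kappa I$ is positive definite for all $t\in\mathcal Q$. On the hypercube
\[
(\s,X_t\s)=\|(X_t+\kappa I)^{1/2}\s\|_2^2-\kappa N\,,
\]
which is a constant plus a sum of $N$ squares of linear forms. Each square costs one more unit, because $c_+x^2=u_\infty(x+b)-2c_+bx-c_+b^2$ for $|x|\leq b$. We conclude that on the hypercube
\[
G_t(\s)+c(t)=(a_t,\s)+\sum_{k\in[K]}u_\infty\big(b_{t,k}+(w^{(k)}_t,\s)\big)\,,
\]
where $c(t)$ and the parameters are continuous in $t\in\mathcal Q$.

\emph{Step 3: prescribing the probabilities.} Let $H_{\beta,t}$ be the energy \eqref{eq:H} with parameters $(\beta^2a_t,\beta b_t,\beta W_t)$. By \eqref{eq:asym}, the function $G_{\beta,t}:=-\beta^{-2}H_{\beta,t}-c(t)$ converges to $G_t$ as $\beta\to\infty$, uniformly in $t$ and $\s$. Let $(p_\mu)$ be a positive probability vector. For $\beta$ large, the continuous function
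\[
t\mapsto G_{\beta,t}(\xi^{(\mu)})-\tfrac14-\beta^{-2}\log p_\mu
\]
is negative on the face $t_\mu=\frac14$ of $\mathcal Q$ and positive on the face $t_\mu=\frac34$. By the Poincar\'e--Miranda theorem these $M$ functions have a common zero. For this $t$, the visible marginal is proportional to $p_\mu$ at $\xi^{(\mu)}$ and to $e^{-\beta^2(1/4+o(1))}$ elsewhere. It converges to $\sum_\mu p_\mu\delta_{\xi^{(\mu)}}$. Since $\mathcal R^\pi_{N,K}$ is closed, the proof is complete.
\end{proof}

\appendix

\section{Two combinatorial lemmas}

The first lemma is a version of Cover's theorem for binary words, which need not be in general position. Compare \cite{furedi}.

\begin{lemma}\label{lemma:cover}
Let $\e\in(0,\frac1{10})$ and let $d$ be large. There are $d'\leq(\frac12+3\e)d$ and non-zero words $h^1,\dots,h^d\in\{0,1\}^{d'}$, all with the same number of ones, for which the fraction of non-separable labels is at most $e^{-\e^2d/4}$.
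\end{lemma}

\begin{proof}
Take $d$ independent uniform words of length $d_0:=\lceil(\frac12+\e)d\rceil$. Call $I\subseteq[d]$ \emph{free} if for every $l\in[d]$ the words indexed by $I\cup\{l\}$ are linearly independent. A subspace of dimension $j$ contains at most $2^j$ binary words, so $k$ of our words are dependent with probability at most $2^{k-d_0}$. By Hoeffding's inequality, a fraction at most $e^{-\e^2d/2}$ of the sets $I$ have more than $(1+\e)d/2$ elements. Thus the expected fraction of sets that are not free is at most
\[
e^{-\e^2d/2}+2d\,2^{-\e d/2}=o(e^{-\e^2d/4})\,.
\]
With probability tending to one this fraction is at most $e^{-\e^2d/4}$, the words are distinct and non-zero, and their numbers of ones differ by at most $\e d$. Fix such words.

The separable labels correspond to the regions of the arrangement of the hyperplanes $(h^l)^\perp$. By the theorems of Zaslavsky and Whitney (see \cite{stanley}), the number of regions equals the number of subsets of $[d]$ that contain no broken circuit. A broken circuit is a minimal dependent set with its largest element removed, and a free set contains none. This gives the bound on the non-separable labels. Finally we equalise the numbers of ones by appending at most $\e d$ coordinates. Separable labels remain separable.
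\end{proof}

\begin{lemma}\label{lemma:iso}
For all $n,R\geq1$ there are threshold functions $\phi_1,\dots,\phi_R$ on the $n$-dimensional hypercube such that the vectors $\phi(x)\in\R^R$, $x\in C$, are linearly independent for every set $C$ of at most $t:=\lfloor R/(6n^3)\rfloor$ points.
\end{lemma}

\begin{proof}
Identify the hypercube with $\{0,1\}^n$. Let the $\phi_k$ be independent copies of $1_{\{(\omega,x)<j+1/2\}}$, where $\omega$ is uniform in $[2n]^n$ and $j$ is independent and uniform in $\{0,\dots,2n^2\}$. By the isolation lemma \cite{MVV}, for any non-empty $C$ the minimiser of $(\omega,\cdot)$ on $C$ is unique with probability at least $1/2$. Hence, with probability at least $1/(6n^2)$, $\phi_k$ is non-zero at exactly one point of $C$.

There are at most $2^{nt}$ non-empty sets of size at most $t$, and $2^{nt}e^{-R/(6n^2)}<1$. So there is a choice of $\phi$ for which every such set has a $\phi_k$ that is non-zero at exactly one of its points. None of these sets can be the support of a linear relation.
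\end{proof}

\begin{thebibliography}{99}

\bibitem{ali} A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa, J.-C. Mourrat, \emph{Free energy of the Hopfield model}, arXiv:2611.03306.

\bibitem{AFR} N. Alon, P. Frankl, V. R\"odl, \emph{Geometrical realization of set systems and probabilistic communication complexity}, FOCS (1985).

\bibitem{amit} D. J. Amit, H. Gutfreund, H. Sompolinsky, \emph{Storing infinite numbers of patterns in a spin-glass model of neural networks}, Phys. Rev. Lett. \textbf{55} (1985).

\bibitem{PRE} A. Barra, G. Genovese, P. Sollich, D. Tantari, \emph{Phase diagram of restricted Boltzmann machines and generalized Hopfield networks with arbitrary priors}, Phys. Rev. E \textbf{97} (2018).

\bibitem{baum} E. B. Baum, \emph{On the capabilities of multilayer perceptrons}, J. Complexity \textbf{4} (1988).

\bibitem{BELM} S. Bubeck, R. Eldan, Y. T. Lee, D. Mikulincer, \emph{Network size and size of the weights in memorization with two-layers neural networks}, NeurIPS (2020).

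\bibitem{bulso} N. Bulso, Y. Roudi, \emph{Restricted Boltzmann machines as models of interacting variables}, Neural Comput. \textbf{33} (2021).

\bibitem{fiete} R. Chaudhuri, I. Fiete, \emph{Bipartite expander Hopfield networks as self-decoding high-capacity error correcting codes}, NeurIPS (2019).

\bibitem{cover} T. M. Cover, \emph{Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition}, IEEE Trans. Electron. Comput. \textbf{14} (1965).

\bibitem{forney} G. D. Forney, \emph{Concatenated codes}, MIT Press, 1966.

\bibitem{furedi} Z. F\"uredi, \emph{Random polytopes in the $d$-dimensional cube}, Discrete Comput. Geom. \textbf{1} (1986).

\bibitem{gardner} E. Gardner, \emph{The space of interactions in neural network models}, J. Phys. A \textbf{21} (1988).

\bibitem{gen} G. Genovese, \emph{Pattern reconstruction with restricted Boltzmann machines}, arXiv:2205.07087.

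\bibitem{GGM} A. Giorlandino, S. Goldt, A. Maillard, \emph{Factual recall in linear associative memories: sharp asymptotics and mechanistic insights}, arXiv:2605.10795.

\bibitem{hop} J. J. Hopfield, \emph{Neural networks and physical systems with emergent collective computational abilities}, Proc. Natl. Acad. Sci. USA \textbf{79} (1982).

\bibitem{kafraj} M. Shafiei Kafraj, D. Krotov, P. E. Latham, \emph{A biologically plausible dense associative memory with exponential capacity}, arXiv:2601.00984.

\bibitem{kanter} I. Kanter, H. Sompolinsky, \emph{Associative recall of memory without errors}, Phys. Rev. A \textbf{35} (1987).

\bibitem{KH} D. Krotov, J. Hopfield, \emph{Large associative memory problem in neurobiology and machine learning}, ICLR (2021).

\bibitem{LRB} N. Le Roux, Y. Bengio, \emph{Representational power of restricted Boltzmann machines and deep belief networks}, Neural Comput. \textbf{20} (2008).

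\bibitem{lou} D. Loukianova, \emph{Lower bounds on the restitution error in the Hopfield model}, Probab. Theory Related Fields \textbf{107} (1997).

\bibitem{MA} G. Mont\'ufar, N. Ay, \emph{Refinements of universal approximation results for deep belief networks and restricted Boltzmann machines}, Neural Comput. \textbf{23} (2011).

\bibitem{MAG} G. Mont\'ufar, N. Ay, K. Ghazi-Zahedi, \emph{Geometry and expressive power of conditional restricted Boltzmann machines}, J. Mach. Learn. Res. \textbf{16} (2015).

\bibitem{MM} G. Mont\'ufar, J. Morton, \emph{When does a mixture of products contain a product of mixtures?}, SIAM J. Discrete Math. \textbf{29} (2015).

\bibitem{MR} G. Mont\'ufar, J. Rauh, \emph{Hierarchical models as marginals of hierarchical models}, Internat. J. Approx. Reason. \textbf{88} (2017), arXiv:1508.03606.

\bibitem{MVV} K. Mulmuley, U. V. Vazirani, V. V. Vazirani, \emph{Matching is as easy as matrix inversion}, Combinatorica \textbf{7} (1987).

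\bibitem{NH} V. Nair, G. E. Hinton, \emph{Rectified linear units improve restricted Boltzmann machines}, ICML (2010).

\bibitem{newman} C. M. Newman, \emph{Memory capacity in neural network models: rigorous lower bounds}, Neural Networks \textbf{1} (1988).

\bibitem{odlyzko} A. M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A \textbf{47} (1988).

\bibitem{shtarkov} Yu. M. Shtarkov, \emph{Universal sequential coding of single messages}, Probl. Inf. Transm. \textbf{23} (1987).

\bibitem{smo} P. Smolensky, \emph{Information processing in dynamical systems: foundations of harmony theory}, in Parallel Distributed Processing, vol.~1, MIT Press, 1986.

\bibitem{stanley} R. P. Stanley, \emph{An introduction to hyperplane arrangements}, in Geometric Combinatorics, IAS/Park City Math. Ser. \textbf{13}, AMS, 2007.

\bibitem{tala} M. Talagrand, \emph{Rigorous results for the Hopfield model with many patterns}, Probab. Theory Related Fields \textbf{110} (1998).

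\bibitem{tubiana} J. Tubiana, R. Monasson, \emph{Emergence of compositional representations in restricted Boltzmann machines}, Phys. Rev. Lett. \textbf{118} (2017).

\bibitem{warren} H. E. Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. \textbf{133} (1968).

\end{thebibliography}

\end{document}
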